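\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cpone}{\mathbb{CP}^1}
\newcommand{\cptwo}{\mathbb{CP}^2}
\newcommand{\cptwobar}{\overline{\mathbb{CP}}\,\!^2}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Symplectic cuspidal curves that are not complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the symplectic isotopy problem has a negative answer for rational cuspidal curves in the one-point blow-up of the complex projective plane, already for curves with a single singular point. In the plane itself we find unicuspidal counterexamples of every positive genus, and rational ones with one cusp and one node. We also construct symplectic plane curves with linearly many simple cusps, no other singularities, and complements with non-abelian fundamental group, so that Nori's theorem fails symplectically. The constructions use factorizations of $4$-braids and non-holomorphic Latt\`es maps.
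\end{abstract}

\maketitle

\section{Introduction}

In this article we look for the simplest singular symplectic curves that cannot be deformed to complex curves. We concentrate on \emph{cuspidal} curves, those whose singularities are all locally irreducible. We measure simplicity in two ways: by the genus, and by the number of singular points compared with the degree.

Complex plane curves obey strong global restrictions. Abhyankar and Moh~\cite{AM} restricted the singularity of a curve that meets a line in a single place. Nori~\cite{Nori} proved that an irreducible curve with few nodes and simple cusps has a complement with abelian fundamental group. Koras and Palka~\cite{KP} proved that a rational cuspidal curve has at most four cusps. The proofs depend on algebraic equations, on the Hodge index theorem, and on the minimal model program, so it is not clear which of the conclusions a symplectic curve should satisfy.

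For simple enough curves, the known symplectic results are positive. After Gromov's work on lines and conics~\cite{Gr}, smooth symplectic curves in $\cptwo$ were shown to be isotopic to complex curves in degrees up to $17$~\cite{ST}, and so were nodal curves of low genus~\cite{Sh}. Golla and Starkston~\cite{GS} proved the same for rational curves with one singularity whose link is a torus knot, and for all rational cuspidal curves of degree at most $5$. Golla and K\"utle~\cite{GK} reached degree $7$. Li and Ning~\cite{LN} obtained related results for divisors of log Kodaira dimension $-\infty$.

The known counterexamples are much more complicated (see~\cite{Artal} for a survey). The only cuspidal curves in Moishezon's families~\cite{Moi,ADK} have genus $55$ and $81$ cusps, and in large degree $d$ his curves have about $d^2/2$ nodes. Orevkov's rational octic~\cite[Section~8]{GS} has three locally reducible singular points. This led Golla and Starkston to the following question.

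\begin{question}[{\cite[Section~8]{GS}}]\label{q:main}
Is there a symplectic rational cuspidal curve in $\cptwo$ that is not equisingularly isotopic to a complex curve?
\end{question}

Our first result is that such curves exist after a single blow-up, or if a single node is allowed. We write $h,e$ for the usual basis of $H_2(\cptwo\#\cptwobar)$.

\begin{theorem}\label{t:rational}
For every $k\ge2$ the following symplectic curves exist, and none of them is isotopic to a complex curve:
\begin{enumerate}
\item a rational unicuspidal curve in $\cptwo\#\cptwobar$, in the class $4kh-2e$;
\item a rational curve of degree $4k$ in $\cptwo$ whose singularities are one cusp and one node;
\item a unicuspidal curve of genus $1$ and degree $4k$ in $\cptwo$.
\end{enumerate}
For $k=2$ the cusp has multiplicity sequence $[4,4,2,2,2,2,2,2,2,2]$.
\end{theorem}

We do not settle Question~\ref{q:main} in $\cptwo$ itself. Theorem~\ref{t:rational} shows that the expected negative answer fails if the ambient manifold, the singularities, or the genus is relaxed by one step. To our knowledge these are the first non-complex examples that are rational and cuspidal, and the first with a single cusp.

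The cusps in question belong to a three-parameter family for which we solve the existence problem in both categories. Let $k,n,s$ be integers such that
\begin{equation}\label{e:range}
n\ge3\text{ and }s\text{ are odd},\qquad 4k>2n>s.
\end{equation}
Let $\Pc(k,n,s)$ be the cusp with Puiseux exponents $(4k-4;\,4k,\,8k-2n,\,8k-s)$, where the entry $4k$ is omitted if $k=2$.

\begin{theorem}\label{t:family}
Consider curves of degree $4k$ in $\cptwo$ whose only singular point is $\Pc(k,n,s)$. They have genus $(4n+s-3)/2$. A symplectic one exists if and only if $s\ge2-3n$, while a complex one exists if and only if $s\ge-n$. In particular, for each $g\ge1$ there are symplectic unicuspidal curves of genus $g$, in infinitely many degrees, that are not isotopic to complex curves.
\end{theorem}

The complex bound is an instance of the Abhyankar--Moh semigroup theorem, which therefore fails for symplectic curves.

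We then turn to curves with few singularities. Suppose that a pseudoholomorphic curve of degree $d$ and genus $g$ has $\kappa$ simple cusps, that is, cusps of type $(2,3)$, and no other singularities. Its normal bundle has degree $3d+2g-2-\kappa$, so automatic transversality~\cite{HLS} applies when $\kappa<3d$. In algebraic geometry the corresponding ranges are quadratic in $d$. For example, Nori's theorem applies when $6\kappa<d^2$. Our last result shows that an isotopy theorem for symplectic curves can allow at most linearly many cusps.

\begin{theorem}\label{t:nori}
For every even $d\ge20$ there is an irreducible symplectic curve $C\subset\cptwo$ of degree $d$, whose singularities are $\frac92(d-6)$ simple cusps, such that $\pi_1(\cptwo\setminus C)$ surjects onto the symmetric group $S_3$. It is not isotopic to a complex curve.
\end{theorem}

Several of our tools come from earlier work. The passage from braid factorizations to curves goes back to Rudolph~\cite{Ru} and Moishezon~\cite{Moi}; see also~\cite{KK}. The braids behind Theorems~\ref{t:rational} and~\ref{t:family} are conjugate to $\Delta^n\sigma_1^{-N}$, where $\Delta$ is the Garside half twist. Orevkov~\cite{Or1} studied such braids in order to construct pseudoholomorphic curves with one large $A_N$ singularity. We factor them by deleting letters from positive words, as in~\cite{Or2,Ba,Fe}. The rate at which we do so is the one in Feller's cobordisms between torus knots of braid index $2$ and $4$~\cite{Fe}, and we do not claim that the quasipositivity of these braids is new. What we add is a factorization containing a node, and a way of closing up the curve that forces it to have a maximally tangent line.

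For Theorem~\ref{t:nori} we start from a Latt\`es-type branched cover of the sphere that is not equivalent to a rational map; such maps appear in Thurston's theorem~\cite{DH}. We end with the regeneration of a tangency into three cusps, due to Moishezon and Teicher~\cite{MT}.

\subsubsection*{Organization}
Section~\ref{s:curves} fixes terminology and explains how a braid factorization gives a symplectic curve. Section~\ref{s:unicusp} proves Theorems~\ref{t:family} and~\ref{t:rational}. Section~\ref{s:few} proves Theorem~\ref{t:nori}, and does not depend on Section~\ref{s:unicusp}.

\section{Symplectic singular curves}\label{s:curves}

We follow~\cite{Wall} for curve singularities and~\cite{GS} for their symplectic counterparts. A \emph{singular symplectic curve} is a symplectic surface away from finitely many points, near which it is symplectomorphic to a germ of an algebraic curve in $\C^2$. An \emph{isotopy} is a family of such curves in which the topological types of the singularities are constant. A curve is \emph{complex} if it is holomorphic for some complex structure tamed by the symplectic form. On $\cptwo$ any such structure is biholomorphic to the standard one.

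\subsection{Complex local models}
Our constructions take place in K\"ahler surfaces and produce curves of the following kind.

\begin{definition}
A compact subset $C$ of a closed K\"ahler surface $(Z,\omega)$ is a \emph{locally complex curve} if it is a smooth symplectic surface outside a finite set, and coincides with a reduced complex curve near each point of that set.
\end{definition}

\begin{lemma}\label{l:local}
A locally complex curve is ambiently isotopic to a singular symplectic curve in $(Z,\omega)$ with the same singularities.
\end{lemma}

\begin{proof}
At each singular point choose holomorphic coordinates $\xi$ in which $C$ is algebraic and $\omega$ is standard at the origin. Up to a pluriharmonic function, a K\"ahler potential is the standard quadratic one plus $O(|\xi|^3)$. Cutting off the last term in a small ball gives a cohomologous K\"ahler form which is standard near the origin. The curve is still symplectic, because it is complex in that ball. Now apply Moser's theorem.
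\end{proof}

By Moser's theorem again, every K\"ahler form on $\cptwo$ is equivalent to a multiple of $\omega_{\rm FS}$. It will thus be enough to construct locally complex curves for any K\"ahler form.

\subsection{Curves from braids}
Let $(z,w)$ be affine coordinates on $\cptwo$. By a \emph{band} we mean a conjugate of a standard generator of the braid group.

\begin{lemma}\label{l:braid}
Let $A\subset\{|z|\ge R\}\times\C$ be a complex curve which is a finite unramified cover of $\{|z|\ge R\}$, and whose closure is a complex curve near the line at infinity. Suppose that the braid of $A$ over $|z|=R$ is conjugate to a product of bands and of $\nu$ squares of bands. Then there is a locally complex curve in $(\cptwo,\omega_{\rm FS})$ which agrees over $|z|\ge R$ with a rescaling of $A$ in the $w$-direction, and whose singularities in $\C^2$ are $\nu$ nodes.
\end{lemma}

\begin{proof}
Choose disjoint small discs in $\{|z|<R\}$, one for each factor. Over a disc centered at $z_0$, place the curve $w^2=z-z_0$ for a band, or $w^2=(z-z_0)^2$ for the square of a band, and add distant constant sheets. Together with $A$, this gives a map to the configuration space of $\C$, defined on the boundary of the rest of $\{|z|\le R\}$. The factorization says precisely that this map extends, and we choose a smooth extension.

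The resulting surface is complex over the small discs and over $|z|\ge R$. Over the remaining compact set it is locally a union of disjoint graphs. Apply $(z,w)\mapsto(z,\varepsilon w)$. The complex parts stay complex. For small $\varepsilon$ the graphs become $C^1$-close to the line $w=0$, and so they are symplectic.
\end{proof}

\section{Unicuspidal curves with one place at infinity}\label{s:unicusp}

Throughout this section $k,n,s$ satisfy~\eqref{e:range}. In particular $k\ge2$.

\subsection{The singularities}
Let $H(t)$ be a convergent power series with $H(0)\ne0$, and suppose that $H$ is not even. Consider the branch
\begin{equation}\label{e:branch}
z=t^{-4},\qquad w=t^{-4k}H(t).
\end{equation}
Let $\alpha$ be the smallest exponent in $H$ that is not divisible by $4$, and let $\alpha'$ be the smallest odd exponent.

\begin{lemma}\label{l:type}
The branch~\eqref{e:branch} meets the line at infinity with multiplicity $4k$, and its multiplicity sequence begins with $4k-4,\,4$. It has type $\Pc(k,n,s)$ if and only if $\alpha=4k-2n$ and $\alpha'=4k-s$.
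\end{lemma}

\begin{proof}
In the coordinates $u=z/w$ and $v=1/w$, the branch is $u=t^{4k-4}/H$, $v=t^{4k}/H$, and the line at infinity is $v=0$. After one blow-up the branch becomes $(v/u,u)=(t^4,t^{4k-4}/H)$, which has multiplicity $4$. The series $1/H$ has the same exponents $\alpha,\alpha'$ as $H$. Hence the proper transform has Puiseux exponents $(4;4k-4+\alpha,4k-4+\alpha')$. By the rule for the change of exponents under a blow-up~\cite[Section~3.5]{Wall}, the branch itself has exponents $(4k-4;4k,4k+\alpha,4k+\alpha')$. Here $4k$ is omitted if $k=2$, and the last two entries count once if $\alpha=\alpha'$.
\end{proof}

The link of $\Pc(k,n,s)$ is a $(2,q)$-cable. The usual formulas in terms of Puiseux exponents give its Milnor number $\mu$ and the cabling coefficient $q$:
\begin{align*}
\mu&=(4k-8)(4k-1)+2(8k-2n-1)+(8k-s-1)=(4k-1)(4k-2)-(4n+s-3),\\
q&=8k-s+\tfrac12\big((4k-8)4k+2(8k-2n)\big)=8k^2-2n-s.
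\end{align*}
By adjunction, an irreducible curve of degree $4k$ with this cusp, $\nu$ nodes, and no other singularities has geometric genus
\begin{equation}\label{e:genus}
g=\tfrac12(4n+s-3)-\nu.
\end{equation}

\subsection{Existence}
Write $a,b,c$ for the standard generators $\sigma_1,\sigma_2,\sigma_3$ of $B_4$, and put
\[
X=bacb,\qquad Y=ba^2cb.
\]
The braid $X$ crosses the first pair of strands with the second pair. The braid relations give
\begin{equation}\label{e:swap}
Xa=cX,\qquad Xc=aX.
\end{equation}
They also give
\begin{equation}\label{e:key}
bXac=bacX=ba(cbc)ab=(bab)c(bab)=(aba)c(aba)=aYa.
\end{equation}
If $n$ is odd, then~\eqref{e:swap} shows that $X^na^ic^j$ is conjugate to $c^jX^na^i=X^na^{i+j}$.

\begin{lemma}\label{l:factor}
For odd $n\ge3$, the braid $X^na^{2-3n}$ is conjugate to a product of the square of a band and $n$ bands.
\end{lemma}

\begin{proof}
We write $\beta\to\beta'$ if $\beta'$ is obtained from $\beta$ by deleting one letter $b$ from a word. Since $UbV=(UbU^{-1})UV$, this means that $\beta$ is a band times $\beta'$. In the same way, deleting $b^2$ splits off the square of a band.

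Delete $b^2$ from $X^3=bac\cdot b^2\cdot acb\cdot X$. What is left is $ba^2c^2bX$, and by~\eqref{e:swap} and~\eqref{e:key}
\[
ba^2c^2bX\to ba^2c^2X=(bXac)\,ac=aYa^2c.
\]
By the same two identities,
\[
YX=ba^2cbX\to ba^2cX=(bXac)\,c=aYac,
\]
and therefore
\[
a^iYa^jc^l\cdot X=a^i\,YX\,a^lc^j\to a^{i+1}Ya^{l+1}c^{j+1}.
\]
So each further factor $X$ costs one band and raises $i+j+l$ by $3$. After splitting off the square and $n-2$ bands from $X^n$, we are left with $a^iYa^jc^l$, where $i+j+l=3n-5$. Deleting the two letters $b$ from $Y$ leaves a braid $a^{i'}c^{j'}$ with $i'+j'=3n-2$. Thus $X^na^{-i'}c^{-j'}$ is a product of the required form, and it is conjugate to $X^na^{2-3n}$.
\end{proof}

\begin{prop}\label{p:exist}
Suppose that $s\ge2-3n$ and $\nu\in\{0,1\}$. There is an irreducible locally complex curve of degree $4k$ in $\cptwo$ whose singularities are one cusp $\Pc(k,n,s)$ and $\nu$ nodes. It meets the line at infinity only at the cusp.
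\end{prop}

\begin{proof}
Let $A$ be the four-valued graph of
\[
w=z^k+z^{n/2}+z^{s/4}
\]
over $|z|\ge R$, with $R$ large. By Lemma~\ref{l:type}, its closure has one point at infinity, of type $\Pc(k,n,s)$.

The four values of $w$ form two tight pairs, centered at $z^k\pm z^{n/2}$. So the braid of $A$ is a $2$-cable of the $2$-strand braid $\sigma_1^n$, and it is conjugate to $X^na^ic^j$ for some $i,j$. Its exponent sum is the order of growth of the discriminant of the four values, namely $8\cdot\frac n2+4\cdot\frac s4=4n+s$. Hence $i+j=s$, and the braid is conjugate to
\[
X^na^s=X^na^{2-3n}\cdot a^{\,s+3n-2}.
\]
By Lemma~\ref{l:factor}, this is a product of bands and one square of a band. For $\nu=0$ we regard the square as two bands.

Now apply Lemma~\ref{l:braid}. The curve obtained has degree $4k$, since this is its intersection number with the line at infinity. Every component contains the unique branch at infinity, so the curve is irreducible.
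\end{proof}

\subsection{Obstructions}
We begin with complex curves. The next statement follows from~\cite{AM}, but it has a short direct proof.

\begin{prop}\label{p:complex}
If a complex plane curve of degree $4k$ has a singular point of type $\Pc(k,n,s)$, then $s\ge-n$.
\end{prop}

\begin{proof}
The tangent line at the cusp meets the curve there with multiplicity at least the sum of the first two terms of the multiplicity sequence. This sum is $4k$. By B\'ezout's theorem the multiplicity is exactly $4k$, and the line meets the curve nowhere else. In particular the curve is irreducible.

Take this line as the line at infinity, with the cusp at the common point of the lines $z=\text{constant}$. On the normalization, $z$ and $w$ have poles of orders $4$ and $4k$ at the cusp, and no other poles. So the branch has the form~\eqref{e:branch}, and every symmetric polynomial in the four values of $w$ over a point $z$ is a polynomial in $z$.

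These values are $w^{(m)}=w(i^mt)$ for $m=0,1,2,3$. Consider
\[
Q=(w^{(0)}+w^{(2)}-w^{(1)}-w^{(3)})(w^{(0)}+w^{(1)}-w^{(2)}-w^{(3)})(w^{(0)}+w^{(3)}-w^{(1)}-w^{(2)}),
\]
which is symmetric. Write $w=w_0+w_1+w_2+w_3$, where $w_j$ collects the terms $t^l$ with $l\equiv j\pmod4$. Then
\[
Q=32\,w_2\,(w_1^2+w_3^2).
\]
By Lemma~\ref{l:type}, the leading exponent of $w_2$ is $-2n$ and that of $w_1+w_3$ is $-s$. The series $w_1$ and $w_3$ have no exponent in common, so the leading exponent of $w_1^2+w_3^2$ is $-2s$. Hence $Q$ is a non-zero polynomial in $z$ of degree $(n+s)/2$, and $n+s\ge0$.
\end{proof}

The symplectic obstruction is topological.

\begin{prop}\label{p:signature}
If there is a symplectic curve of degree $4k$ in $\cptwo$ whose only singular point is $\Pc(k,n,s)$, then $s\ge2-3n$.
\end{prop}

\begin{proof}
The curve is irreducible, since two components would meet at a locally reducible point. We use the following inequality, which comes from the double branched cover~\cite{Gi}. If a connected surface of genus $g$ in $\cptwo$ has even degree $d$, and is smooth except for one cone point with link $K$, then
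\[
|d^2/2-1+\sigma(K)|\le2g+1.
\]
Here the right-handed trefoil has signature $-2$. Our link is a $(2,q)$-cable, so $\sigma(K)=\sigma(T(2,q))=1-q$ by~\cite{Li}. Substituting the values of $q$ and $g$, we get $|2n+s|\le4n+s-2$. Hence $s\ge1-3n$. Since $s$ is odd and $1-3n$ is even, $s\ge2-3n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
The genus is given by~\eqref{e:genus}. The symplectic statement follows from Propositions~\ref{p:exist} and~\ref{p:signature}, together with Lemma~\ref{l:local}. Proposition~\ref{p:complex} gives the necessity of $s\ge-n$ for complex curves.

Conversely, suppose that $s\ge-n$. Put $W=w-z^k$ and consider the curve
\[
(W^2-z^n)^2=4z^{(n+s)/2}W+\lambda.
\]
It is smooth in $\C^2$ for generic $\lambda\in\C$. For large $z$ its four solutions are the conjugates of a series $W=z^{n/2}+z^{s/4}+\cdots$. By Lemma~\ref{l:type}, its closure has degree $4k$ and a single point at infinity, of type $\Pc(k,n,s)$.

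For the last assertion take $n=2g+1$, $s=2-3n$, and any $k>n/2$.
\end{proof}

\subsection{Rational curves}
We now specialize to $n=3$ and $s=-7$. The cusp $\Pc(2,3,-7)$ has Puiseux exponents $(4;10,23)$, which gives the multiplicity sequence in Theorem~\ref{t:rational}.

\begin{proof}[Proof of Theorem~\ref{t:rational}]
Apply Proposition~\ref{p:exist} with $\nu=1$ and with $\nu=0$. By~\eqref{e:genus} the two curves have genus $0$ and $1$. Since $-7<-3$, Proposition~\ref{p:complex} shows that no complex curve of degree $4k$ has the cusp $\Pc(k,3,-7)$. This proves (2) and (3).

For (1), let $\pi$ be the complex blow-up of $\cptwo$ at the node of the rational curve, and let $C$ be the proper transform. It is rational and unicuspidal, and lies in the class $4kh-2e$. Let $\omega'$ be a K\"ahler form on the blow-up. Since $C$ is complex near the exceptional sphere, it is locally complex for $\omega=\pi^*\omega_{\rm FS}+\varepsilon\omega'$ when $\varepsilon$ is small.

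Suppose that $C'$ is an irreducible curve in the same class and with the same cusp, holomorphic for some complex structure tamed by $\omega$. The canonical class is $-3h+e$ and has negative $\omega$-area, so this complex surface is rational. It is therefore a Hirzebruch surface, with negative section $N$ in the class $(j+1)e-jh$ for some $j\ge0$. We have $C'\cdot N=2(j+1)-4kj$, which is negative if $j\ge1$. Hence $j=0$, and $N$ is an exceptional curve with $C'\cdot N=2$. The cusp has multiplicity $4k-4>2$, so it does not lie on $N$. Contracting $N$ gives a complex plane curve of degree $4k$ with the cusp $\Pc(k,3,-7)$, which is impossible.
\end{proof}

\begin{remark}
Let $L$ be the line at infinity. The curve $C\cup L\subset\cptwo\#\cptwobar$ is homeomorphic to a wedge of two spheres, and its components span the second rational homology. Its complement is therefore rationally acyclic, like the complement of a rational cuspidal plane curve. So this property of the complement does not force a symplectic curve to be isotopic to a complex one.
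\end{remark}

\begin{remark}
A curve as in Theorem~\ref{t:family} would be rational if $s=3-4n$, and Proposition~\ref{p:signature} excludes this value. Thus Theorem~\ref{t:family} does not itself give an example for Question~\ref{q:main}.
\end{remark}

\section{Curves with few simple cusps}\label{s:few}

The goal of this section is to prove Theorem~\ref{t:nori}. Write $d=2m+6$, so that $m\ge7$. We first construct a symplectic curve $\Gamma$ of degree $m$ which is everywhere tangent to a sextic $B$ and lifts to the double cover branched along $B$. We then attach a third sheet to this cover along the lift. The curve $C$ will be the branch curve of the resulting triple cover.

\subsection{A Latt\`es curve}
Put $N=m-1$ and
\[
M=\begin{pmatrix}0&-N\\1&N\end{pmatrix}.
\]
Then $\det M=N$ and $\det(M-I)=1$, and $M$ has real eigenvalues $\lambda_1>\lambda_2>1$. Give $\R^2$ a Euclidean metric in which the eigenlines are orthogonal. This makes $E=\R^2/\Z^2$ an elliptic curve. Let $S\subset E$ be the finite set of points $t$ such that $2Mt=0$ or $M^2t=\pm t$.

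\begin{lemma}\label{l:phi}
There is an orientation-preserving smooth covering $\varphi\colon E\to E$ of degree $N$, with $\varphi(-t)=-\varphi(t)$, such that:
\begin{enumerate}
\item $\varphi(t_0+v)=Mt_0+\lambda_2v$ for $t_0\in S$ and small $v$;
\item each of the equations $2\varphi(t)=0$, $\varphi(t)=\pm t$, and $\varphi^2(t)=\pm t$ has the same solutions as the corresponding equation for $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near each $t_0\in S$, in eigencoordinates, set
\[
\varphi(t_0+v)=Mt_0+\operatorname{diag}(\lambda(|v|),\lambda_2)\,v.
\]
Here $\lambda(r)$ increases from $\lambda_2$, near $r=0$, to $\lambda_1$, for $r$ larger than a small radius. Elsewhere set $\varphi=M$. We can choose $\lambda$ so that $r\lambda'(r)$ is as small as we like. Then $d\varphi$ has positive determinant and expands every vector.

It follows that $\varphi$, $\varphi\pm\mathrm{id}$, and $\varphi^2\pm\mathrm{id}$ are orientation-preserving coverings. They have the same degrees as the linear maps to which they are homotopic. So each equation in (2) has as many solutions for $\varphi$ as for $M$. Every solution for $M$ is still a solution, because $\varphi=M$ on $S$ and the set $\{M^2t=\pm t\}$ is $M$-invariant.
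\end{proof}

Let $x\colon E\to\cpone$ be the quotient by $\pm1$. In a generic affine coordinate, $E$ is given by $\eta^2=P(x)$, where $P$ is a quartic polynomial and $\eta(-t)=-\eta(t)$. The map $\varphi$ descends to an orientation-preserving branched cover $f\colon\cpone\to\cpone$ of degree $N$, which is holomorphic near $x(S)$.

Identify $\cptwo$ with the space of unordered pairs $\{x,x'\}$ in $\cpone$. Define
\[
\Gamma_0=\big\{\{x,f(x)\}:x\in\cpone\big\},\qquad F_0=(x-x')^2P(x)P(x').
\]
The symmetric form $F_0$ is a section of $\Oc(6)$. Its zero set $B_0$ consists of the conic $\{x=x'\}$ and four tangent lines.

\begin{lemma}\label{l:lattes}
For a suitable K\"ahler form on $\cptwo$, the set $\Gamma_0$ is an irreducible locally complex curve of degree $m$. Its singularities are nodes, which do not lie on $B_0$. It is complex near the finite set $\Gamma_0\cap B_0$. There is a continuous section $\rho$ of $\Oc(3)$ over $\Gamma_0$ with $\rho^2=F_0$.
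\end{lemma}

\begin{proof}
The pairs containing a given point form a line. A generic such line has intersection number $1+N=m$ with $\Gamma_0$.

By Lemma~\ref{l:phi}(2), the parameter values at which $\Gamma_0$ meets $B_0$ lie in $x(S)$, so $\Gamma_0$ is complex there. The parametrization is clearly an immersion away from the fixed points of $f$. At a fixed point, $f'$ is $\lambda_2^2$ or $-\lambda_2$. Thus $x+f(x)$ has non-zero derivative, and the parametrization is an immersion there too.

Double points of $\Gamma_0$ correspond to orbits of $f$ of exact period $2$, and hence to solutions of $M^2t=\pm t$. If $M^2t=t$, then $Mt=-t$ because $M-I$ is invertible over $\Z$, and $x(t)$ is a fixed point. So at a double point we have $M^2t=-t\neq t$. In particular neither $t$ nor $Mt$ is $2$-torsion, and the double point is not on $B_0$. Its two branches are complex. They are transverse because $(f^2)'=-\lambda_2^2\ne1$.

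Next, set
\[
\rho(t)=\big(x(t)-x(\varphi t)\big)\,\eta(t)\,\eta(\varphi t).
\]
This expression is invariant under $t\mapsto-t$, and its square is $F_0$. So it defines a square root of $F_0$ on the normalization of $\Gamma_0$. The two branches at a node correspond to $t$ and $t'=\varphi t$, where $\varphi t'=-t$. Passing from $t$ to $t'$ changes the sign of the first factor of $\rho$, and also the sign of the product of the other two. Hence $\rho(t')=\rho(t)$, and $\rho$ descends to $\Gamma_0$.

Finally, let $\Omega$ be the push-forward to $\cptwo$ of a symmetric product K\"ahler form on $\cpone\times\cpone$. It is a closed positive current, smooth off the conic. Since $f$ preserves orientation, $\Omega$ is positive on $\Gamma_0$ off the conic. Average the translates of $\Omega$ against a smooth approximate identity on $PU(3)$, and add a small multiple of $\omega_{\rm FS}$. We obtain K\"ahler forms that approximate $\Omega$ uniformly outside any given neighborhood of the conic. Near the conic $\Gamma_0$ is complex. So a good enough approximation is positive on all of $\Gamma_0$.
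\end{proof}

We fix this K\"ahler form for the rest of the section.

\begin{prop}\label{p:tangent}
There are a smooth section $F$ of $\Oc(6)$, vanishing transversely along a smooth symplectic sextic $B$, and a smooth connected symplectic curve $\Gamma$ of degree $m$, such that:
\begin{enumerate}
\item $B\cap\Gamma$ consists of $3m$ simple tangencies, near which $F$ and $\Gamma$ are holomorphic;
\item there is a continuous section $\rho$ of $\Oc(3)$ over $\Gamma$ with $\rho^2=F$.
\end{enumerate}
\end{prop}

\begin{proof}
Near a point of $B_0\cap\Gamma_0$, let $G=0$ be a holomorphic equation of $\Gamma_0$. The section $\rho$ is holomorphic along $\Gamma_0$ there, so we can extend it holomorphically and write $F_0=\rho^2+GG'$. Replace $F_0$ by
\[
(\rho+\varepsilon_1\chi)^2+G\,(G'+\varepsilon_2\chi),
\]
where $\chi$ is a bump function equal to $1$ near the point, and replace $\rho$ by $\rho+\varepsilon_1\chi$.

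Take $\varepsilon_1,\varepsilon_2$ small and generic. Then $\rho+\varepsilon_1$ has simple zeros on $\Gamma_0$, and $G'+\varepsilon_2$ does not vanish at them. By Sard's theorem the new section also vanishes transversely off $\Gamma_0$. Where $\chi$ is not constant, the zero set changes by a $C^1$-small amount and stays disjoint from $\Gamma_0$. So locally we obtain a smooth symplectic curve which meets $\Gamma_0$ in simple tangencies. At the singular points of $B_0$ that are not on $\Gamma_0$, add $\varepsilon\chi$ to $F_0$. This defines $F$ and $B$.

Let $\Gamma$ be obtained by smoothing the nodes of $\Gamma_0$. Near a node, $F$ does not vanish, and $\rho$ is given on both branches by the same local square root of $F$. So $\rho$ extends over the smoothing. Since $B\cdot\Gamma=6m$, there are $3m$ tangencies.
\end{proof}

\subsection{Regeneration}
Near each tangency, choose a holomorphic trivialization of $\Oc(3)$ and holomorphic coordinates $(x,y)$ in which $F=y$ and $\rho=x$. Then $\Gamma=\{y=x^2\}$, and we put $w=y-x^2$. Our local model is the triple cover of the $(x,y)$-plane given by
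\[
Z_\varepsilon=\{(\tau^2-y)(\tau-x)+\varepsilon=0\}.
\]
The discriminant of this cubic in $\tau$ is
\begin{equation}\label{e:disc}
D_\varepsilon=4yw^2-\varepsilon(32x^3+36xw)-27\varepsilon^2.
\end{equation}

\begin{lemma}\label{l:cusps}
For $\varepsilon\ne0$, the singularities of $\{D_\varepsilon=0\}$ are three simple cusps. They tend to the origin as $\varepsilon\to0$, and the local monodromy group of $Z_\varepsilon$ at each of them is $S_3$.
\end{lemma}

\begin{proof}
The surface $Z_\varepsilon$ is smooth. Hence the branch curve is smooth wherever the cubic has a double root which is not triple. Completing the cube puts the cubic in the form $\tau_1^3+p_1\tau_1+p_0$, where
\[
p_1=-y-\tfrac13x^2,\qquad p_0=\tfrac23xy-\tfrac2{27}x^3+\varepsilon.
\]
On $\{p_1=0\}$ we have $p_0=\varepsilon-\frac8{27}x^3$. So there are three points with a triple root, and $(p_1,p_0)$ are local coordinates at each of them.
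\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nori}]
\textbf{The curve.} Around each tangency fix a small bidisc $\{|x|\le r,\ |w|\le2r^2\}$, and let $W$ be the union of these. Identify a tubular neighborhood $T$ of $\Gamma$ with a disc bundle in the normal bundle $\mathcal N$. Do this so that, in our charts, the projection is $x$ and the fiber coordinate is $w$. We use $w$ for the fiber coordinate on all of $T$. Take $T$ so thin that it meets $B$ only over the discs $|x|<r/2$.

The bundle $\mathcal N^{\otimes2}$ has degree $2m^2>3m$. So it has a smooth section $\psi$ which equals $8x$ on the discs $|x|\le r$, and has exactly $2m^2-3m$ other zeros. We place these zeros in one of the charts, outside $W$, and make $\psi$ holomorphic near them, with simple zeros.

For small $\varepsilon>0$, define $C$ to be $B\cup\{w^2=\varepsilon\psi\}$ outside $W$, and $\{D_\varepsilon=0\}$ in the part of $W$ where $|x|\le r/2$. By~\eqref{e:disc}, over the annulus $r/2\le|x|\le r$ the curve $\{D_\varepsilon=0\}$ has the three sheets
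\[
y=O(\varepsilon),\qquad w=\pm\sqrt{8\varepsilon x}+O(\varepsilon),
\]
where the error terms are also $O(\varepsilon)$ in $C^1$. We join the two pieces by cutting off the error terms.

The curve $C$ is complex where $|x|\le r/2$ in $W$, and near the zeros of $\psi$. Everywhere else it is embedded and $C^1$-close to $B$ or to $\Gamma$, and so it is symplectic. It has degree $6+2m=d$. By Lemma~\ref{l:cusps} its singularities are $9m=\frac92(d-6)$ simple cusps. Since it has no locally reducible points, it is irreducible.

\textbf{The triple cover.} Cut $\cptwo$ into three pieces: $W$, the closure $T'$ of $T\setminus W$, and the closure $V$ of the rest. Over each piece we take a triple cover branched along $C$:
\begin{itemize}
\item over $W$, the cover $Z_\varepsilon$, moved by the small isotopy that cuts off the error terms;
\item over $V$, the double cover $\{\tau^2=F\}\subset\Oc(3)$ together with a trivial sheet $\Sigma_V$;
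\item over $T'$, the double cover $\{\zeta^2=w^2-\varepsilon\psi\}$, with $\zeta\in\mathcal N$, together with a trivial sheet $\Sigma_T$.
\end{itemize}

On $T'$ the section $F$ does not vanish, so $\rho$ extends to a square root of $F$. Over $T'\cap V$, identify the sheets $\tau=\rho$, $\tau=-\rho$, and $\Sigma_V$ with the sheets $\zeta\approx w$, $\Sigma_T$, and $\zeta\approx-w$, in this order.

On $W\cap V$ the function $w$ is bounded away from zero. There $Z_\varepsilon$ is a small perturbation of $Z_0$, which is the disjoint union of $\{\tau^2=y\}$ and $\{\tau=x\}$. Identify these with $\{\tau^2=F\}$ and $\Sigma_V$.

It remains to glue over each solid torus of $W\cap T'$. One root of the cubic stays close to $-x$ there, and we identify it with $\Sigma_T$. This agrees with the previous identifications on the boundary torus. The other two roots form a double cover branched along the closed $2$-braid in which $C$ meets the solid torus, and so does $\{\zeta^2=w^2-\varepsilon\psi\}$. The previous identifications give an isomorphism between these double covers over the boundary torus. The first homology of the braid complement is generated by the boundary torus and the meridians of the braid. So the two double covers have the same monodromy, and the isomorphism extends.

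We have constructed a triple cover of $\cptwo\setminus C$. By Lemma~\ref{l:cusps}, its monodromy $\pi_1(\cptwo\setminus C)\to S_3$ is surjective.

\textbf{Comparison with complex curves.} Nori's theorem~\cite[Proposition~6.5]{Nori} says the following. Suppose that an irreducible complex plane curve of degree $d$ has $\delta$ nodes, $\kappa$ simple cusps, and no other singularities, and that $d^2>2\delta+6\kappa$. Then the fundamental group of its complement is abelian. In our case $\delta=0$ and
\[
d^2-6\kappa=(2m+6)^2-54m=2(2m-3)(m-6)>0.
\]
An isotopy preserves the degree, the singularities, and the fundamental group of the complement. So $C$ is not isotopic to a complex curve.
\end{proof}

\begin{thebibliography}{ADK}

\bibitem[AM]{AM} S.~S. Abhyankar and T.~T. Moh, \emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II}, J. Reine Angew. Math. \textbf{260} (1973), 47--83; \textbf{261} (1973), 29--54.

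\bibitem[Art]{Artal} E.~Artal Bartolo, \emph{Topology of complex plane curves: braid monodromy, local and global problems}, arXiv:2604.26596.

\bibitem[ADK]{ADK} D.~Auroux, S.~K. Donaldson, and L.~Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003), 185--203.

\bibitem[Baa]{Ba} S.~Baader, \emph{Scissor equivalence for torus links}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1068--1078.

\bibitem[DH]{DH} A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[Fel]{Fe} P.~Feller, \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom. \textbf{24} (2016), 993--1025.

\bibitem[Gil]{Gi} P.~M. Gilmer, \emph{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

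\bibitem[GK]{GK} M.~Golla and F.~K\"utle, \emph{Symplectic isotopy of rational cuspidal sextics and septics}, arXiv:2008.10923.

\bibitem[GS]{GS} M.~Golla and L.~Starkston, \emph{The symplectic isotopy problem for rational cuspidal curves}, Compos. Math. \textbf{158} (2022), 1595--1682.

\bibitem[Gro]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan, and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

\bibitem[KP]{KP} M.~Koras and K.~Palka, \emph{Complex planar curves homeomorphic to a line have at most four singular points}, J. Math. Pures Appl. \textbf{158} (2022), 144--182.

\bibitem[KK]{KK} Vik.~S. Kulikov and V.~M. Kharlamov, \emph{On braid monodromy factorizations}, Izv. Math. \textbf{67} (2003), 499--534.

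\bibitem[LN]{LN} T.-J. Li and S.~Ning, \emph{Symplectic log Kodaira dimension $-\infty$, affine-ruledness and unicuspidal rational curves}, arXiv:2501.14668.

\bibitem[Lit]{Li} R.~A. Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer, 1979, 71--84.

\bibitem[Moi]{Moi} B.~Moishezon, \emph{The arithmetic of braids and a statement of Chisini}, Geometric topology (Haifa, 1992), Contemp. Math. 164, Amer. Math. Soc., 1994, 151--175.

\bibitem[MT]{MT} B.~Moishezon and M.~Teicher, \emph{Braid group technique in complex geometry II: from arrangements of lines and conics to cuspidal curves}, Algebraic geometry (Chicago, 1989), Lecture Notes in Math. 1479, Springer, 1991, 131--180.

\bibitem[Nor]{Nori} M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

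\bibitem[Or1]{Or1} S.~Yu. Orevkov, \emph{Some examples of real algebraic and real pseudoholomorphic curves}, Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012, 355--387.

\bibitem[Or2]{Or2} S.~Yu. Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of $3$-braids}, arXiv:1409.4726.

\bibitem[Rud]{Ru} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology \textbf{22} (1983), 191--202.

\bibitem[She]{Sh} V.~V. Shevchishin, \emph{On the local version of the Severi problem}, arXiv:math/0207048.

\bibitem[ST]{ST} B.~Siebert and G.~Tian, \emph{On the holomorphicity of genus two Lefschetz fibrations}, Ann. of Math. (2) \textbf{161} (2005), 959--1020.

\bibitem[Wal]{Wall} C.~T.~C. Wall, \emph{Singular points of plane curves}, London Math. Soc. Student Texts 63, Cambridge Univ. Press, 2004.

\end{thebibliography}

\end{document}
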